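\documentclass[letterpaper,12pt]{amsart}
\usepackage[hmargin=2cm,vmargin=2cm]{geometry}
\usepackage{amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rmk}[thm]{Remark}

\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\CP}{\mathbb{CP}}
\newcommand{\RP}{\mathbb{RP}}
\newcommand{\oM}{\overline{\mathcal M}}
\newcommand{\cR}{\mathcal R}
\newcommand{\cL}{\mathcal L}
\newcommand{\p}{\partial}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\Aut}{\operatorname{Aut}}
\newcommand{\Cas}{\operatorname{Cas}}
\newcommand{\OGW}{\operatorname{OGW}}
\newcommand{\wt}{\widetilde t}
\numberwithin{equation}{section}

\begin{document}

\title[Open Gromov--Witten theory of curves]{Matrix models and the open Gromov--Witten theory of curves in all genera}
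\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A.~Buryak and R.~J.~Tessler proved that the open descendent theory of a point is governed by the open KdV and the open Virasoro equations. We obtain the corresponding results for targets of dimension one. For $(\CP^1,\RP^1)$ we show that the fixed point formula with corner terms, proposed in all genera by Buryak, Netser Zernik, Pandharipande and Tessler, computes integrals over compact moduli spaces of relative stable maps. This yields its expected vanishing and an open Gromov--Witten/Hurwitz correspondence. The relative integrals make sense for all even descendents and for any curve with a separating circle. We prove open Virasoro equations for all these targets, and an open Toda hierarchy for $\CP^1$. The main tool is a discrete matrix model.
\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

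The descendent theory of Riemann surfaces with boundary began with the work~\cite{PST} of R.~Pandharipande, J.~P.~Solomon and R.~J.~Tessler, where the target is a point. A.~Buryak and Tessler~\cite{BT} solved it in all genera. Its partition function satisfies the open KdV and the open Virasoro equations, and a Fourier transform turns it into the KdV wave function. This result has been refined in~\cite{Wang}, and extended to $r$-spin surfaces of genus $0$ and $1$ in~\cite{BCT,TZ}. See~\cite{GKT} for a survey.

In the closed theory the step after the point is the theory of target curves, due to A.~Okounkov and Pandharipande~\cite{OP1,OP2,OP3}. Its three main theorems are the Gromov--Witten/Hurwitz correspondence, the Toda equations and the Virasoro equations. The open version of this step was started in~\cite{BNPT}. There the stationary descendents of $(\CP^1,\RP^1)$ are defined for disks and computed by a fixed point formula, and a formula of the same kind is proposed in higher genus. Independently, A.~Basalaev and Buryak~\cite{BB} conjectured the shape of the open Virasoro equations for general targets.

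In this paper we give the higher genus formula an algebro-geometric meaning, and we prove an open analog of each of the three theorems.

Section~\ref{ss:closed} collects what we need from the closed theory. The fixed point formula is described in Section~\ref{ss:corners}. Our results are stated in Sections~\ref{ss:open} and~\ref{ss:equations}. Section~\ref{ss:scope} explains their limits and their relation to earlier work.

\subsection{Gromov--Witten theory of curves}\label{ss:closed}

\subsubsection{Relative invariants}

Consider the ring $\Q[p_1,p_2,\ldots]$ of symmetric functions, with $\deg p_m=m$. The Schur functions $\sigma_\lambda$ are orthonormal for its scalar product $\langle\cdot,\cdot\rangle$. The monomials $p_\eta$ are orthogonal, with $\langle p_\eta,p_\eta\rangle=|\Aut\eta|\prod\eta_i$.

Let $X$ be a smooth projective curve with a point $\infty$. Put $\chi:=\chi(X\setminus\infty)$ and let $\omega$ be the class of a point. Denote by $\oM^\bullet_{g,n}(X,\eta)$ the moduli space of stable maps relative to $\infty$, with possibly disconnected domains and with unordered profile $\eta$. Define series $Z_\lambda(t,\theta)$ by
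\begin{equation}\label{eq:Z}
Z=\sum_\lambda Z_\lambda\sigma_\lambda:=\sum_{\eta,g,n}\frac{u^{2g-2+\ell(\eta)}}{n!}\,p_\eta\int_{[\oM^\bullet_{g,n}(X,\eta)]^{vir}}\prod_{i=1}^n\sum_{a\ge0}\psi_i^a\operatorname{ev}_i^*(t_a\cdot1+\theta_a\omega).
\end{equation}
The \emph{closed partition function} $\tau^c=\exp(F^c)$ of a curve $C$ is the same series for absolute maps, with the weight $u^{2g-2}Q^d$ in degree $d$.

Let $\Gamma\subset C$ be a real analytic circle that cuts $C$ into two pieces $C_\pm$. We orient it as the boundary of $C_+$ and put $\chi_\pm:=\chi(C_\pm)$. Pinching $\Gamma$ gives two pointed curves $(X_\pm,\infty)$, whose series~\eqref{eq:Z} we denote by $Z^\pm$. The degeneration formula~\cite{Li} reads
\begin{equation}\label{eq:degeneration}
\tau^c(t,t^++t^-)=\sum_\lambda Q^{|\lambda|}Z^+_\lambda(t,t^+)Z^-_\lambda(t,t^-).
\end{equation}

\subsubsection{Completed cycles}

Define $\mathbf p_m(\lambda)$ by the Laurent expansion
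\[
\sum_{i\ge1}e^{z(\lambda_i-i+1/2)}=\frac1z+\sum_{m\ge1}\mathbf p_m(\lambda)\frac{z^m}{m!}.
\]
The Gromov--Witten/Hurwitz correspondence~\cite{OP1} determines the stationary sector:
\begin{equation}\label{eq:GWH}
Z_\lambda|_{t=0}=\left(\frac{\dim\lambda}{u^{|\lambda|}\,|\lambda|!}\right)^{\chi}\exp\left(\sum_{a\ge0}\theta_au^a\frac{\mathbf p_{a+1}(\lambda)}{(a+1)!}\right).
\end{equation}

\subsubsection{Virasoro equations}

Put $\wt_l:=t_l-\delta_{l,1}$ and $h_{k,l}:=\sum_{r=l}^{l+k}\frac1r$. For $m\ge1$ and $k\ge-1$ let
\[
J_0:=\frac{t_0}u,\qquad J_m:=u\,m!\frac{\p}{\p\theta_{m-1}},\qquad D_k:=\sum_{l\ge1}\frac{(l+k)!}{(l-1)!}\wt_l\frac{\p}{\p t_{l+k}},
\]
\begin{equation}\label{eq:Lk}
L_k:=D_k+\sum_{l\ge0}\frac{\theta_l}{u\,l!}J_{l+k+1}+\frac\chi u\sum_{l\ge1}\frac{h_{k,l}}{(l-1)!}\wt_lJ_{l+k}+\frac\chi2\sum_{l=0}^kJ_lJ_{k-l}.
\end{equation}
Empty sums are zero. The main theorem of~\cite{OP3}, restricted to even classes, says that
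\begin{equation}\label{eq:Vir}
L_kZ_\lambda=0,\qquad k\ge-1.
\end{equation}
The operators~\eqref{eq:Lk} with $\chi=\chi(C)$ annihilate $\tau^c$. We denote them by $L^c_k$.

\subsection{The fixed point formula with corners}\label{ss:corners}

Let $C=\CP^1$ and $\Gamma=\RP^1$. The rotation about the poles $0_\pm\in C_\pm$ preserves $\Gamma$ and has tangent weights $\pm v$. A map from a bordered surface has degrees $d^\pm$ over $C_\pm$, recorded by variables $q_\pm$. A boundary component that winds $m\in\Z$ times around $\Gamma$ is recorded by a variable $x_m$. The variable $t^\pm_a$ is coupled to the $a$-th descendent of the equivariant class $[0_\pm]$.

\subsubsection{Fixed maps}

A fixed map consists of disks and spheres $z\mapsto z^m$, joined by components contracted to the poles. The contribution of one pole is the series $H^v(\theta)$ with logarithm
\[
\sum_{g,\ell,n}\frac{u^{2g-2+\ell}}{\ell!\,n!}\sum_{m_1,\ldots,m_\ell\ge1}\prod_{i=1}^\ell\frac{m_i^{m_i-1}p_{m_i}}{m_i!\,v^{m_i-1}}\int_{\oM_{g,\ell+n}}\frac{\sum_k(-1)^kc_k(\mathbb E)v^{g-1-k}}{\prod_{i=1}^\ell(v/m_i-\psi_i)}\prod_{j=1}^n\Big(v\sum_a\theta_a\psi_{\ell+j}^a\Big).
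\]
Here $\mathbb E$ is the Hodge bundle. The only non-zero unstable integrals are
\[
\int_{\oM_{0,1}}\frac1{w-\psi_1}=w,\qquad\int_{\oM_{0,2}}\frac{\psi_2^a}{w-\psi_1}=(-w)^a,\qquad\int_{\oM_{0,2}}\frac1{(w_1-\psi_1)(w_2-\psi_2)}=\frac1{w_1+w_2}.
\]
For homogeneous symmetric functions $f$ and $f'$ put
\begin{equation}\label{eq:Pi}
\Pi(f\otimes f'):=q_+^{\deg f}q_-^{\deg f'}\big\langle f|_{p_m\mapsto p_m+x_m},\ f'|_{p_m\mapsto p_m-x_{-m}}\big\rangle .
\end{equation}
In words, each circle over $\Gamma$ either stays a boundary, or is glued in one of $m$ ways to a circle of the same degree $m$ from the other side. The sign is an orientation convention: a boundary of negative degree counts with $-1$. The total contribution of the fixed maps is
\[
I:=\Pi\big(H^v(t^+)\otimes H^{-v}(t^-)\big).
\]

\subsubsection{Corners}

The moduli spaces have corners, and the corner strata also contribute. Consider a fixed map of degree $(d^+,d^-)$ with boundary degrees $m_1,\ldots,m_b\ne0$. A \emph{corner of type $(e,c)$} on it consists of
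\begin{itemize}
\item a set of $e$ unordered pairs of distinct boundary points, the two points of a pair having the same image;
\item a set of $c$ interior points mapped to $\Gamma$.
\end{itemize}
The $e+c$ images must be distinct. We give $\Gamma$ length $1$, which puts a measure on the space of corners.

Regard the pairs as boundary nodes and the interior points as contracted boundaries. Smoothing them lowers the Euler characteristic by $e+c$ and produces new boundary degrees $m'_1,\ldots,m'_{b'}$. Each contracted boundary has degree $0$. Let $\varepsilon=(-1)^r$, where $r$ is the number of pairs whose two branches induce opposite orientations on $\Gamma$. Define
\begin{equation}\label{eq:C}
\mathsf C\big(q_+^{d^+}q_-^{d^-}x_{m_1}\cdots x_{m_b}\big):=q_+^{d^+}q_-^{d^-}\sum_{e,c\ge0}(-1)^e\Big(\frac uv\Big)^{e+c}\int_{\text{corners of type }(e,c)}\varepsilon\,x_{m'_1}\cdots x_{m'_{b'}},
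\end{equation}
and put
\[
\OGW:=\mathsf C(I).
\]
The coefficients of $\log\OGW$ are the invariants of connected surfaces $\Sigma$, weighted by $u^{-\chi(\Sigma)}$.

When $\Sigma$ is a disk, this is a sum over trees of fixed disks, in which an edge joining boundaries of degrees $m$ and $m'$ has weight $-mm'/v$. For $d^+=d^-=d$ there is one more term, namely $d/v$ times a closed invariant. This is the formula proved in~\cite{BNPT} for the geometric disk invariants. The series $\OGW$ is the sum over all corner strata that is proposed there in higher genus.

The invariant of $\Sigma$ with descendent indices $a_1,\ldots,a_n$ is a multiple of $v^D$, where
\[
D=\sum a_i+\chi(\Sigma)-d^+-d^-.
\]
If it is an integral over a moduli space, then it must vanish for $D<0$. The formula itself does not show this.

\subsection{Open invariants in all genera}\label{ss:open}

Let $Z^v(\theta)$ be the equivariant version of~\eqref{eq:Z} for $(\CP^1,\infty)$, with $t=0$, with tangent weight $v$ at $0$, and with $[0]$ in place of $\omega$. Its coefficients are integrals over proper stacks, so they are polynomials in $v$.

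\begin{thm}\label{thm:loc}
In all genera and degrees we have
\[
\OGW=\Pi\big(Z^v(t^+)\otimes Z^{-v}(t^-)\big).
\]
In particular, an invariant vanishes if $D<0$, and it vanishes if some boundary component has degree zero.
\end{thm}

The right-hand side does not need the torus action or the restriction to stationary insertions. This leads to the following definition.

\begin{definition}
The \emph{open descendent invariants} of a curve $C$ with a separating circle $\Gamma$ are the coefficients of the logarithm of
\[
Z^o:=\Pi\big(Z^+(t,t^+)\otimes Z^-(t,t^-)\big).
\]
\end{definition}

Thus $Z^o|_{t=0}=\OGW|_{v=0}$ for $(\CP^1,\RP^1)$. Setting all $x_m$ to zero gives $\tau^c$, with $Q=q_+q_-$.

An \emph{open Hurwitz number} counts holomorphic maps $(\Sigma,\p\Sigma)\to(C,\Gamma)$ with given profiles over finitely many points of $C\setminus\Gamma$ and no other critical points. The surface is compact, bordered and possibly disconnected. A map is counted with the weight $(-1)^{b_-}/|\Aut|$, where $b_-$ is the number of boundaries of negative degree.

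\begin{cor}[Open Gromov--Witten/Hurwitz correspondence]\label{cor:GWH}
The coefficients of $Z^o|_{t=0}$ are open Hurwitz numbers, in which the $a$-th descendent of a point of $C_\pm$ is replaced by the completed cycle $\mathbf p_{a+1}/(a+1)!$ over that point.
\end{cor}

\subsection{Open Toda and open Virasoro equations}\label{ss:equations}

\subsubsection{The open partition function}

As for the point, the equations hold for the sum over all topological types. Put
\[
t^\pm_a=\frac{\theta_a}2\pm s_a,\qquad Q=q_+q_-.
\]
The variables $s_a$ play the role of boundary descendents. The \emph{open partition function} is
\begin{equation}\label{eq:tauo}
\tau^o:=\Pi\Big(Z^+\big|_{t_0\mapsto t_0+u/2}\otimes Z^-\big|_{t_0\mapsto t_0-u/2}\Big)\Big|_{x_m=1}.
\end{equation}
The two shifts insert the chain $\frac u2(C_+-C_-)$, whose boundary is $u\Gamma$. By the string equations on the two sides, they amount to an explicit invertible change of variables and an explicit exponential factor.

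The \emph{open free energy} $F^o:=\log\tau^o-F^c$ has the form $\sum_{g\ge0}u^{g-1}F^o_g$. Indeed, only spheres with no insertion of the chain contribute to $u^{-2}$. For $\CP^1$ the primary part of $F^o_0$ is
\[
t_0s_0+q_+e^{\theta_0/2+s_0}-q_-e^{\theta_0/2-s_0},
\]
which solves the open WDVV equations.

\subsubsection{Open Toda hierarchy}

Let $C=\CP^1$ and let $\Lambda$ be the shift $t_0\mapsto t_0+u$. Put $\tau_n:=\tau^c|_{t_0\mapsto t_0+(n-1/2)u}$ and
\[
\mathsf L:=q_+\Lambda+u\frac{\p}{\p\theta_0}\log\frac{\tau_1}{\tau_0}+q_-\frac{\tau_1\tau_{-1}}{\tau_0^2}\Lambda^{-1}.
\]
This is the Lax operator of the Toda hierarchy of the closed theory~\cite{OP2}. For a difference operator we denote by $(\cdot)_+$ the part with non-negative powers of $\Lambda$, and by $(\cdot)_-$ the rest.

\begin{thm}[Open Toda hierarchy]\label{thm:Toda}
The series $\Psi:=\tau^o/\tau_0$ satisfies, for all $a\ge0$,
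\begin{equation}\label{eq:Toda}
u\frac{\p\Psi}{\p t^+_a}=\frac{(\mathsf L^{a+1})_+}{(a+1)!}\Psi,\qquad u\frac{\p\Psi}{\p t^-_a}=-\frac{(\mathsf L^{a+1})_-}{(a+1)!}\Psi,\qquad u\frac{\p\Psi}{\p s_a}=\frac{\mathsf L^{a+1}}{(a+1)!}\Psi.
\end{equation}
\end{thm}

These equations are the counterpart of the Lax form of the Burgers--KdV hierarchy in~\cite{BT}. The value of $\Psi$ at the origin is $e^{(q_+-q_-)/u}$. It generates the Bessel functions, and it takes the place of the Airy integrand $e^{s^3/6}$.

\subsubsection{Open Virasoro equations}

Now let $C$ be arbitrary. Put $K_0:=1$ and $K_m:=u\,m!\,\p/\p s_{m-1}$ for $m\ge1$. For $k\ge-1$ define
\begin{align}
\cL_k:={}&L^c_k+\sum_{l\ge0}\frac{s_l}{u\,l!}K_{l+k+1}+\frac{\chi(C)}8(k+1)K_k\label{eq:cL}\\
&+\frac{\chi_+-\chi_-}2\left(\frac1u\sum_{l\ge1}\frac{h_{k,l}}{(l-1)!}\wt_lK_{l+k}+\sum_{l=0}^kJ_lK_{k-l}\right),\notag
\end{align}
where $(k+1)K_k$ is zero for $k=-1$.

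\begin{thm}[Open Virasoro equations]\label{thm:Vir}
For any curve with a separating circle we have $\cL_k\tau^o=0$ for $k\ge-1$. More generally, for $\kappa\in\Q$ the series
\[
\tau^o_\kappa:=\Big(1-\sum_{l\ge0}\frac{t_{l+1}}{l!}K_l\Big)^{-\kappa}\tau^o
\]
is annihilated by the operators $\cL_k+\kappa(k+1)K_k$.
\end{thm}

Passing from $\tau^o$ to $\tau^o_\kappa$ changes neither the stationary sector nor $F^o_0$. For $\chi_+=\chi_-$ and $\kappa=\frac34-\frac{\chi(C)}8$ the operators become
\[
L^c_k+\sum_{l\ge0}\frac{(l+k+1)!}{l!}s_l\frac{\p}{\p s_{l+k}}+\frac{3(k+1)!}4u\frac{\p}{\p s_{k-1}}+\delta_{k,-1}\frac{s_0}u+\frac34\delta_{k,0},
\]
with derivatives of negative index omitted. This is the shape conjectured in~\cite{BB}. It is the operator of the point~\cite{BT} with the closed part replaced by that of $C$. The second line of~\eqref{eq:cL} consists of terms of the types allowed in~\cite{BB}. Note that the closed theory is not semisimple when $C$ has positive genus.

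The Virasoro equations remove the descendents of $1$. Hence, for $\CP^1$, Theorems~\ref{thm:Toda} and~\ref{thm:Vir} determine $F^o$ from $F^c$ and the value at the origin.

\subsection{Scope and earlier work}\label{ss:scope}

Our invariants are algebraic. We do not construct virtual chains with boundary conditions on the moduli spaces of bordered stable maps of positive genus, so the symplectic form of the proposal of~\cite{BNPT} is not proved here. Any construction that satisfies the fixed point formula has the stationary invariants computed below. We have written that formula in our own normalization of $v$ and of the orientations, and Theorem~\ref{thm:loc} refers to~\eqref{eq:C} as stated. We treat even classes and one separating circle.

The fixed point approach to open invariants goes back to~\cite{KL}, and the use of relative maps to~\cite{LS}. The series $I$, without corner terms, is studied by mirror symmetry in~\cite{YZ}. A formal construction of open potentials in all genera, for semisimple theories, is given in~\cite{ABB}; we do not compare it with ours.

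Several ideas in the proofs are borrowed. The description of the Casimir operator by reconnections of loops comes from two-dimensional Yang--Mills theory; see~\cite{Lev}. The picture of a brane as a fermion is from~\cite{ADKMV}. A correction by a chain that bounds the Lagrangian appears in genus zero in~\cite{ST}. Matrix models and sums over partitions for $\CP^1$ with descendents of $1$ were proposed in~\cite{EY,MN}, and Proposition~\ref{prop:model} is a version of these formulas.

\section{Contribution of the corners}

Here we diagonalize the operator $\mathsf C$ and deduce Theorem~\ref{thm:loc} and Corollary~\ref{cor:GWH}. Section~\ref{ss:Cas} identifies $\mathsf C$ with a heat operator on $\mathrm{GL}_N$. Section~\ref{ss:rubber} compares it with relative localization.

\subsection{The Casimir operator}\label{ss:Cas}

We evaluate polynomials in the variables $x_m$ at
\begin{equation}\label{eq:trace}
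x_m=\tr U^m,\qquad U\in\mathrm{GL}_N,\quad m\in\Z,
\end{equation}
so that $x_0=N$. For $N\ge2r$ the traces with $0<|m|\le r$ are algebraically independent. Hence a polynomial that vanishes under~\eqref{eq:trace} for all large $N$ is zero. Let $\Cas:=\sum_{i,j}E_{ij}E_{ji}$ act on functions on $\mathrm{GL}_N$ by invariant vector fields.

\begin{lemma}\label{lem:Cas}
Under the substitution~\eqref{eq:trace}, the operator $\mathsf C$ acts in degree $(d^+,d^-)$ as
\[
\exp\Big(-\frac u{2v}\big(\Cas-N(d^++d^-)\big)\Big).
\]
\end{lemma}

\begin{proof}
Consider a fixed map. Over a point of $\Gamma$ its boundary has $n_+$ positively oriented sheets and $n_-$ negatively oriented sheets. There are also $d^0=d^+-n_+=d^--n_-$ interior points. Let $\rho$ be the representation of $\mathrm{GL}_N$ on
\[
W=(\mathbb C^N)^{\otimes n_+}\otimes(\mathbb C^{N*})^{\otimes n_-},
\]
with one factor for each sheet. If $\pi$ is the monodromy permutation of the sheets, then
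\[
x_{m_1}\cdots x_{m_b}=\tr_W(\pi\rho(U)).
\]

Let $\varepsilon_\alpha=\pm1$ be the orientation of a sheet $\alpha$. For two sheets define an operator $R_{\alpha\beta}$ on $W$. It transposes the two factors if $\varepsilon_\alpha=\varepsilon_\beta$. Otherwise it is the contraction followed by the coevaluation. In both cases it joins the incoming end of each sheet to the outgoing end of the other, as the smoothing of a boundary node does.

Cut $\Gamma$ at a base point, and suppose that nodes $\{\alpha_1,\beta_1\},\ldots,\{\alpha_e,\beta_e\}$ occur along it in this order. Then
\[
\tr_W\big(\pi\rho(U)R_{\alpha_e\beta_e}\cdots R_{\alpha_1\beta_1}\big)
\]
is a product over the boundary components of the smoothed surface. A component that passes the base point $m'$ times, counted with signs, gives the factor $\tr U^{m'}$.

The ordered positions of the nodes have volume $1/e!$. The contracted boundaries have volume $(d^0)^c/c!$, and each gives a factor $N$. With $R:=\sum_{\alpha<\beta}\varepsilon_\alpha\varepsilon_\beta R_{\alpha\beta}$, the sum in~\eqref{eq:C} is therefore
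\[
\tr_W\Big(\pi\rho(U)\exp\Big(-\frac uv(R-Nd^0)\Big)\Big).
\]
Expanding $\Cas$ on a tensor product gives $\rho(\Cas)=N(n_++n_-)+2R$. Since $n_++n_-+2d^0=d^++d^-$, we obtain $R-Nd^0=\frac12\big(\rho(\Cas)-N(d^++d^-)\big)$.
\end{proof}

Denote by $c(\lambda)$ the sum of the contents of the boxes of $\lambda$.

\begin{prop}\label{prop:eigen}
We have $\mathsf C\,\Pi(\sigma_\lambda\otimes\sigma_\mu)=e^{-\frac uv(c(\lambda)-c(\mu))}\,\Pi(\sigma_\lambda\otimes\sigma_\mu)$.
\end{prop}

\begin{proof}
Expand both arguments of~\eqref{eq:Pi} in skew Schur functions. The substitution $p_m\mapsto-p_m$ sends $\sigma_{\mu/\zeta}$ to $(-1)^{|\mu|-|\zeta|}\sigma_{\mu'/\zeta'}$, where a prime denotes transposition. Hence, under~\eqref{eq:trace},
\[
\Pi(\sigma_\lambda\otimes\sigma_\mu)=q_+^{|\lambda|}(-q_-)^{|\mu|}\sum_\zeta(-1)^{|\zeta|}\sigma_{\lambda/\zeta}(U)\,\sigma_{\mu'/\zeta'}(U^{-1}).
\]
By Koike's formula~\cite{Koi}, for $N\ge\ell(\lambda)+\ell(\mu')$ the last sum is the irreducible character of $\mathrm{GL}_N$ with highest weight
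\[
\nu=(\lambda_1,\lambda_2,\ldots,0,\ldots,0,\ldots,-\mu'_2,-\mu'_1).
\]
On this character $\Cas$ has the eigenvalue
\[
\sum_i\nu_i(\nu_i+N+1-2i)=N(|\lambda|+|\mu|)+2c(\lambda)+2c(\mu').
\]
Since $c(\mu')=-c(\mu)$, Lemma~\ref{lem:Cas} gives the claim for all large $N$. It therefore holds identically in the variables $x_m$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:loc}}\label{ss:rubber}

Apply relative virtual localization~\cite{GV} to $Z^v$. All marked points lie over $0$, and the fixed loci with unexpanded target contribute $H^v$.

The remaining loci have a rubber part over $\infty$. Let $r$ be minus the Euler characteristic of the domain of this part, punctured at its relative points. The rubber moduli space has virtual dimension $r-1$, and it contributes
\[
\int\frac1{-v-\psi}=(-v)^{-r}\int\psi^{r-1},
\]
where $\psi$ is the cotangent class of the target at the node. The last integral is $1/r!$ times the disconnected double Hurwitz number with $r$ simple branch points~\cite[Section~5]{LLZ}. By the Frobenius formula, adding a simple branch point multiplies $\sigma_\lambda$ by $c(\lambda)$. Thus
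\[
\langle Z^v,\sigma_\lambda\rangle=e^{-\frac uvc(\lambda)}\langle H^v,\sigma_\lambda\rangle.
\]

Use this identity for $v$ and for $-v$. Proposition~\ref{prop:eigen} then gives
\[
\mathsf C\,\Pi(H^v\otimes H^{-v})=\Pi(Z^v\otimes Z^{-v}).
\]
The right-hand side contains no negative powers of $v$ and does not contain $x_0$. The same holds for its logarithm. This proves both vanishing statements.\qed

\subsection{Proof of Corollary~\ref{cor:GWH}}

Cut an open Hurwitz cover along the preimage of $\Gamma$ and cap the circles with disks. We obtain covers of $X_+$ and $X_-$, with arbitrary profiles over $\infty$. By the Frobenius formula, the covers of $X_\pm$ of degree $d$ with further profiles $\eta^1,\eta^2,\ldots$ have the generating function
\[
\sum_{|\lambda|=d}\Big(\frac{\dim\lambda}{d!}\Big)^{\chi_\pm}\prod_i\mathbf f_{\eta^i}(\lambda)\,\sigma_\lambda,
\]
where $\mathbf f_\eta$ is the central character. The operation $\Pi$ counts, with the required signs, the ways to reassemble the two covers. By~\eqref{eq:GWH}, replacing the central characters by completed cycles gives $Z^\pm|_{t=0}$, where the power of $u$ records the Euler characteristic.\qed

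\section{Matrix model}

The aim of this section is Proposition~\ref{prop:model}. It writes $Z_\lambda$, with all descendents present, as a power of a Vandermonde determinant times a product of weights. The only inputs are~\eqref{eq:GWH} and~\eqref{eq:Vir}.

\subsection{Preliminaries}

We work in the ring
\[
\cR:=\Q[u^{\pm1},t_0][[t_1,t_2,\ldots,\theta_0,\theta_1,\ldots]].
\]
By the dimension constraint, each coefficient of $Z_\lambda$ is a monomial in $u$. The equation $L_{-1}Z_\lambda=0$ shows by induction that the coefficient of each monomial in $t_{\ge1},\theta$ is a polynomial in $t_0$. It also shows that $Z_\lambda$ is constant at $t_{\ge1}=\theta=0$. So $Z_\lambda$ is an invertible element of $\cR$, and shifts of $t_0$ make sense.

\begin{lemma}\label{lem:unique}
Let $\{f_\alpha\}$ be a family of elements of $\cR$ that vanish at $t=0$. Suppose that each $D_kf_\alpha$, $k\ge-1$, is a formally convergent $\cR$-linear combination of members of the family. Then all $f_\alpha$ are zero.
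\end{lemma}

\begin{proof}
Suppose that all $f_\alpha$ have order at least $r\ge1$ in $t_0,t_1,\ldots$. The operator $D_k+(k+1)!\,\p/\p t_{k+1}$ does not lower this order. Hence all first derivatives of the $f_\alpha$ in $t$ have order at least $r$, and the $f_\alpha$ have order at least $r+1$.
\end{proof}

To a partition $\lambda$ and an integer $n$ we attach the set $A=\{\lambda_i-i+n\}_{i\ge1}\subset\Z$. We call $n$ its \emph{charge}, and we write
\[
|A|:=|\lambda|,\qquad Z_A:=Z_\lambda|_{t_0\mapsto t_0+(n-1/2)u}.
\]
If $j\notin A$, then $A\cup j$ is a set of the same kind. It has charge $n+1$, and $|A\cup j|=|A|+j-n$.

Put $\phi(z):=\sum_{l\ge0}\wt_lz^l/l!$. For $j\in\Z$ let $z_j=t_0+uj+\cdots$ be the unique solution in $\Q[u,t_0][[t_{\ge1}]]$ of
\[
\phi(z_j)=-uj.
\]
For $i\ne j$ the difference $z_i-z_j$ is invertible in $\cR$. At fixed $z$ we have $D_k\phi=z^{k+1}\phi'$. Differentiating the defining equation, we get
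\begin{equation}\label{eq:Dz}
D_kz_j=-z_j^{k+1},\qquad D_k\big(\phi'(z_j)\big)=(k+1)z_j^k\,\phi'(z_j).
\end{equation}

\subsection{Adding one particle}

For a set $A$ of charge $n$ define
\[
\pi_0(A):=\frac{t_0}u+n-\frac12,\qquad\pi_m(A):=J_m\log Z_A,\quad m\ge1.
\]

\begin{lemma}\label{lem:one}
The series $\pi_m(A)$ depend neither on $\theta$ nor on the curve $X$. For $j\notin A$ and $m\ge0$ we have
\[
\pi_m(A\cup j)=\pi_m(A)+z_j^m.
\]
\end{lemma}

\begin{proof}
First consider $f=\log Z_\lambda$, without the shift. Put $\pi_0=t_0/u$ and $\pi_m=J_mf$ for $m\ge1$. Equation~\eqref{eq:Vir} becomes
\begin{equation}\label{eq:logVir}
D_kf+\sum_{l\ge0}\frac{\theta_l}{u\,l!}\pi_{l+k+1}+\frac\chi u\sum_{l\ge1}\frac{h_{k,l}}{(l-1)!}\wt_l\pi_{l+k}+\frac\chi2\sum_{l=0}^k\pi_l\pi_{k-l}+\frac\chi2\sum_{l=1}^{k-1}J_lJ_{k-l}f=0.
\end{equation}
Differentiate this at least twice in the variables $\theta$. Every resulting term contains a $\theta$-derivative of $f$ of order at least two. These derivatives vanish at $t=0$ by~\eqref{eq:GWH}, so they are zero by Lemma~\ref{lem:unique}.

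Thus $f$ is affine in $\theta$, and the last sum in~\eqref{eq:logVir} disappears. The coefficient of $\theta_{m-1}$ gives
\begin{equation}\label{eq:Dpi}
D_k\pi_m=-m\,\pi_{m+k},\qquad m\ge1.
\end{equation}
Neither these equations nor the values of $\pi_m$ at $t=0$ involve $\chi$. By Lemma~\ref{lem:unique}, the series $\pi_m$ do not depend on $X$.

The operators $D_k$ commute with shifts of $t_0$. Therefore~\eqref{eq:logVir} and~\eqref{eq:Dpi} also hold for $\log Z_A$ and $\pi_m(A)$.

Put $E(z):=\frac1{uz}+\sum_{m\ge0}\pi_mz^m/m!$. At $t_{\ge1}=0$, equation~\eqref{eq:Dpi} with $k=-1$ says that $\p E/\p t_0=zE$. At $t=0$, equation~\eqref{eq:GWH} gives $E=\sum_ie^{uz(\lambda_i-i+1/2)}$. After the shift we therefore have
\[
\frac1{uz}+\sum_{m\ge0}\pi_m(A)|_{t=0}\frac{z^m}{m!}=\sum_{i\in A}e^{uiz}.
\]
It follows that the differences $\delta_m:=\pi_m(A\cup j)-\pi_m(A)-z_j^m$ vanish at $t=0$. Moreover $\delta_0=0$, and $D_k\delta_m=-m\delta_{m+k}$ by~\eqref{eq:Dz} and~\eqref{eq:Dpi}. One more application of Lemma~\ref{lem:unique} finishes the proof.
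\end{proof}

\subsection{Adding two particles}

Fix an integer $M$. If $A$ contains all integers less than $-M$, put $A_M:=A\cap[-M,\infty)$. For a set of charge $n$ this has $M+n$ elements. The hook length formula gives
\begin{equation}\label{eq:hook}
\frac{\dim\lambda}{|\lambda|!}=\frac{\prod_{i>j,\ i,j\in A_M}(i-j)}{\prod_{j\in A_M}(j+M)!},\qquad|\lambda|=\sum_{j\in A_M}(j+M)-\binom{M+n}2.
\end{equation}

\begin{lemma}\label{lem:two}
For integers $i>j$ not in $A$ we have
\[
\frac{Z_{A\cup i\cup j}\,Z_A}{Z_{A\cup i}\,Z_{A\cup j}}=(z_i-z_j)^\chi.
\]
\end{lemma}

\begin{proof}
Denote the left-hand side by $Y$. By Lemma~\ref{lem:one}, it does not depend on $\theta$.

Take the alternating sum of equations~\eqref{eq:logVir} for the four sets. By Lemma~\ref{lem:one}, the terms linear in the $\pi_m$ cancel, and the quadratic terms leave
\[
D_k\log Y=-\chi\sum_{l=0}^kz_i^lz_j^{k-l}=-\chi\,\frac{z_i^{k+1}-z_j^{k+1}}{z_i-z_j}.
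\]
By~\eqref{eq:Dz}, this equals $\chi D_k\log(z_i-z_j)$. So all the $D_k$ annihilate $Y/(z_i-z_j)^\chi$.

At $t=0$, formulas~\eqref{eq:GWH} and~\eqref{eq:hook} give $Y=(u(i-j))^\chi$, which is the value of $(z_i-z_j)^\chi$. Now apply Lemma~\ref{lem:unique} to $Y/(z_i-z_j)^\chi-1$.
\end{proof}

Let $B$ be the set of all integers less than $-M$. Put $w_j:=Z_{B\cup j}/Z_B$ for $j\ge-M$.

\begin{prop}\label{prop:model}
For any set $A\supset B$ we have
\begin{equation}\label{eq:model}
Z_A=Z_B\prod_{i>j,\ i,j\in A_M}(z_i-z_j)^\chi\prod_{j\in A_M}w_j.
\end{equation}
The weights satisfy $J_mw_j=z_j^mw_j$ for $m\ge1$.
\end{prop}

\begin{proof}
Formula~\eqref{eq:model} holds by definition when $A_M$ has at most one element. The general case follows from Lemma~\ref{lem:two} by induction on the size of $A_M$. The second statement is Lemma~\ref{lem:one} for the set $B$.
\end{proof}

For $C=\CP^1$, substituting~\eqref{eq:model} in~\eqref{eq:degeneration} gives a sum of squared Vandermonde determinants. This is the eigenvalue form of a Hermitian matrix model, with the eigenvalues confined to the points $z_j$.

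\section{Fourier expansion of $\tau^o$}

We now expand $\tau^o$ in powers of $q_+$ at fixed $Q$. This is the Fourier expansion with respect to the total boundary degree $d^+-d^-$, and it replaces the formal Fourier transform of~\cite{BT}.

We write $Z^\pm_A$ for the series $Z_A$ of $X_\pm$, evaluated at $\theta=t^\pm$. For $j\notin A$ put
\[
T_{A,j}:=(-1)^{\#\{i\in A\,:\,i>j\}}\,Z^+_{A\cup j}\,Z^-_A.
\]

\begin{prop}\label{prop:Fourier}
For any $n\in\Z$ we have
\begin{equation}\label{eq:Fourier}
\Lambda^n\tau^o=\sum_{A\text{ of charge }n}\ \sum_{j\notin A}Q^{|A|}\,q_+^{j-n}\,T_{A,j}.
\end{equation}
\end{prop}

\begin{proof}
Let $h_r$ and $e_r$ be the complete and the elementary symmetric functions, and let $\perp$ denote the adjoint of multiplication. The substitutions $p_m\mapsto p_m+1$ and $p_m\mapsto p_m-1$ are the operators $\sum h_r^\perp$ and $\sum(-1)^re_r^\perp$. Hence
\[
\Pi(\sigma_\lambda\otimes\sigma_\mu)|_{x_m=1}=q_+^{|\lambda|}q_-^{|\mu|}\Big\langle\sigma_\lambda,\ \sum_{r,r'\ge0}(-1)^{r'}h_re_{r'}^\perp\sigma_\mu\Big\rangle .
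\]
By Bernstein's formula~\cite[I.5, Example~29]{Mac}, the terms with $r-r'=j$ add up to the Jacobi--Trudi determinant of the sequence $(j,\mu_1,\mu_2,\ldots)$.

Let $A=\{\mu_i-i\}$. This determinant vanishes if $j\in A$. Otherwise, reordering its rows shows that it equals $(-1)^{\#\{i\in A:\,i>j\}}\sigma_\lambda$, where $\{\lambda_i-i+1\}=A\cup j$.

The shifts $\pm u/2$ in~\eqref{eq:tauo} are exactly those attached to the charges $1$ and $0$. This proves~\eqref{eq:Fourier} for $n=0$. The general case follows from $\Lambda^nZ_A=Z_{A+n}$.
\end{proof}

\begin{cor}\label{cor:K}
We have $K_mT_{A,j}=z_j^m\,T_{A,j}$ for $m\ge0$. In particular,
\[
\frac{\p\tau^o}{\p s_a}=\frac{u^a}{(a+1)!}\frac{\p^{a+1}\tau^o}{\p s_0^{a+1}}.
\]
\end{cor}

\begin{proof}
We have $\p/\p s_a=\p/\p t^+_a-\p/\p t^-_a$. So $K_m$ multiplies $T_{A,j}$ by $\pi_m(A\cup j)$, computed for $X_+$, minus $\pi_m(A)$, computed for $X_-$. By Lemma~\ref{lem:one}, this difference is $z_j^m$.
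\end{proof}

The same relation holds between the boundary descendents in the open theory of a point~\cite{BT}.

\section{Proof of Theorem~\ref{thm:Toda}}

Here $\chi_+=\chi_-=1$. By~\eqref{eq:degeneration},
\[
\tau_n=\sum_{A\text{ of charge }n}Q^{|A|}Z^+_AZ^-_A.
\]
Fix a large integer $M$. In this sum and in~\eqref{eq:Fourier}, keep only the sets $A$ that contain $B$. Denote the first truncated sum by $\tau^M_n$, and the ratio of the second to the first by $\Psi^M_n$.

An omitted set corresponds to a partition with more than $M+n$ parts. Therefore $\tau^M_n$ and $\Psi^M_n$ agree with $\tau_n$ and $\Lambda^n\Psi$ modulo $q_-^{M+n+1}$. It is enough to prove~\eqref{eq:Toda} for the truncated sequences, with $\Lambda$ acting as $n\mapsto n+1$, and then to let $M\to\infty$.

On polynomials in $z$ consider the bilinear form
\[
(f,f'):=\sum_{j\ge-M}Q^{j+M}w^+_jw^-_j\,f(z_j)f'(z_j).
\]
Let $\Delta_m$ be its Gram determinant on $1,z,\ldots,z^{m-1}$. The Cauchy--Binet formula, together with~\eqref{eq:hook} and~\eqref{eq:model}, gives
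\begin{equation}\label{eq:Hankel}
\tau^M_n=Z^+_BZ^-_B\,Q^{-\binom{M+n}2}\Delta_{M+n}.
\end{equation}
Thus $\Delta_m$ is a power of $Q$ times an invertible series. So the monic orthogonal polynomials $P_m(z)$ exist, and $(P_m,P_m)=\Delta_{m+1}/\Delta_m$.

Heine's formula expresses them as averages of the characteristic polynomial:
\[
P_{M+n}(z)=\frac1{\tau^M_n}\sum_{A\supset B\text{ of charge }n}Q^{|A|}Z^+_AZ^-_A\prod_{i\in A_M}(z-z_i).
\]
On the other hand, formula~\eqref{eq:model} gives
\[
T_{A,j}=Z^+_AZ^-_A\,w^+_j\prod_{i\in A_M}(z_j-z_i).
\]
The product absorbs the sign in the definition of $T_{A,j}$, and it vanishes for $j\in A_M$. We conclude that
\begin{equation}\label{eq:PsiP}
\Psi^M_n=\sum_{j\ge-M}q_+^{j-n}\,w^+_j\,P_{M+n}(z_j).
\end{equation}

Put $\p^\pm_k:=u\,k!\,\p/\p t^\pm_{k-1}$ for $k\ge1$. The points $z_j$ do not depend on $t^\pm$. By Proposition~\ref{prop:model}, each of the two derivations $\p^\pm_k$ turns the form $(f,f')$ into $(z^kf,f')$.

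Write the three-term recursion as
\[
zP_m=P_{m+1}+\beta_mP_m+\gamma_mP_{m-1}.
\]
Then $\gamma_m=(P_m,P_m)/(P_{m-1},P_{m-1})$. Since $\p^-_1P_m$ has degree less than $m$, we also have $\beta_m=\p^-_1\log(P_m,P_m)$. By~\eqref{eq:Hankel},
\[
\beta_{M+n}=\p_1^-\log\frac{\tau^M_{n+1}}{\tau^M_n},\qquad\gamma_{M+n}=Q\,\frac{\tau^M_{n+1}\tau^M_{n-1}}{(\tau^M_n)^2}.
\]
On functions of $\theta=t^++t^-$ we have $\p^-_1=u\,\p/\p\theta_0$. Taking the factor $q_+^{-n}$ into account, we see that multiplying $P_{M+n}$ by $z$ in~\eqref{eq:PsiP} has the same effect as applying the truncated operator $\mathsf L$.

Now expand $z^kP_m=\sum_r\alpha_{m,r}P_r$. Differentiating the relations $(P_m,P_r)=0$ for $r<m$ gives
\[
\p^\pm_kP_m=-\sum_{r<m}\alpha_{m,r}P_r.
\]
The weight $w^+_j$ does not depend on $t^-$, so~\eqref{eq:PsiP} yields
\[
\p^-_k\Psi^M=-(\mathsf L^k)_-\Psi^M.
\]
For $\p^+_k$ there is an additional term, coming from $\p^+_kw^+_j=z_j^kw^+_j$. Hence
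\[
\p^+_k\Psi^M=\mathsf L^k\Psi^M-(\mathsf L^k)_-\Psi^M=(\mathsf L^k)_+\Psi^M.
\]
These are the first two equations in~\eqref{eq:Toda}, with $k=a+1$. The third is their difference.\qed

\begin{rmk}
When all variables except $t_0$ vanish, we have $\mathsf L=q_+\Lambda+t_0+q_-\Lambda^{-1}$, and $\Psi$ does not depend on $t_0$. So the one-point function of all genera and degrees is
\[
u\frac{\p\log\Psi}{\p t^+_a}=\frac1{(a+1)!}\big((q_+\Lambda+t_0+q_-\Lambda^{-1})^{a+1}\big)_+\cdot1.
\]
For instance, the disk invariant with $d^+>d^-$ and $a=d^++d^--1$ equals $1/(d^+!\,d^-!)$.
\end{rmk}

\section{Virasoro equations}

It remains to prove Theorem~\ref{thm:Vir}. We show that each term $T_{A,j}$ of~\eqref{eq:Fourier}, with $A$ of charge $0$, is annihilated separately.

Let $L^\pm_k$ be the operator~\eqref{eq:Lk} for $X_\pm$, written in the variables $t$ and $t^\pm$, with $t_0$ replaced by $t_0\pm u/2$. It annihilates the corresponding factor of $T_{A,j}$.

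Since $\p/\p t^\pm_a=\p/\p\theta_a\pm\frac12\p/\p s_a$, the operator $J_m$ becomes $J_m\pm\frac12K_m$ in $L^\pm_k$. Thanks to the shift of $t_0$, this is also true for $m=0$. The vector field $D_k$ acts on the product by the Leibniz rule. Adding the two equations, we find that $T_{A,j}$ is annihilated by
\begin{align*}
D_k&+\sum_{l\ge0}\frac{\theta_lJ_{l+k+1}+s_lK_{l+k+1}}{u\,l!}+\frac1u\sum_{l\ge1}\frac{h_{k,l}}{(l-1)!}\wt_l\Big(\chi(C)J_{l+k}+\frac{\chi_+-\chi_-}2K_{l+k}\Big)\\
&+\frac12\sum_{l=0}^k\Big(\chi(C)J_lJ_{k-l}+(\chi_+-\chi_-)J_lK_{k-l}+\frac{\chi(C)}4K_lK_{k-l}\Big).
\end{align*}
Here we used $\chi_++\chi_-=\chi(C)$. By Corollary~\ref{cor:K}, each of the $k+1$ operators $K_lK_{k-l}$ acts on $T_{A,j}$ as $K_k$. After this replacement the operator is exactly~\eqref{eq:cL}. So $\cL_kT_{A,j}=0$, and hence $\cL_k\tau^o=0$.

For the second statement, Corollary~\ref{cor:K} shows that $\tau^o_\kappa$ is obtained from~\eqref{eq:Fourier} by multiplying each $T_{A,j}$ by
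\[
G_j:=\big(-\phi'(z_j)\big)^{-\kappa}.
\]
This factor depends only on $t$, and $D_k$ is the only part of $\cL_k$ that differentiates in $t$. By~\eqref{eq:Dz},
\[
\cL_k(G_jT_{A,j})=(D_kG_j)\,T_{A,j}=-\kappa(k+1)z_j^k\,G_jT_{A,j}=-\kappa(k+1)K_k(G_jT_{A,j}).
\]
Summing over $A$ and $j$ completes the proof of Theorem~\ref{thm:Vir}.\qed

\begin{thebibliography}{ADKMV}

\bibitem[ADKMV]{ADKMV} M.~Aganagic, R.~Dijkgraaf, A.~Klemm, M.~Mari\~no, C.~Vafa, \emph{Topological strings and integrable hierarchies}, Comm. Math. Phys. 261 (2006).

\bibitem[ABB]{ABB} A.~Alexandrov, A.~Basalaev, A.~Buryak, \emph{A construction of open descendant potentials in all genera}, arXiv:2202.07312.

\bibitem[BB]{BB} A.~Basalaev, A.~Buryak, \emph{Open WDVV equations and Virasoro constraints}, arXiv:1901.10393.

\bibitem[BCT]{BCT} A.~Buryak, E.~Clader, R.~J.~Tessler, \emph{Open $r$-spin theory II: the analogue of Witten's conjecture for $r$-spin disks}, J. Differential Geom. 128 (2024).

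\bibitem[BNPT]{BNPT} A.~Buryak, A.~Netser Zernik, R.~Pandharipande, R.~J.~Tessler, \emph{Open $\CP^1$ descendent theory I: the stationary sector}, Adv. Math. 401 (2022).

\bibitem[BT]{BT} A.~Buryak, R.~J.~Tessler, \emph{Matrix models and a proof of the open analog of Witten's conjecture}, arXiv:1501.07888.

\bibitem[EY]{EY} T.~Eguchi, S.-K.~Yang, \emph{The topological $CP^1$ model and the large-$N$ matrix integral}, Modern Phys. Lett. A 9 (1994).

\bibitem[GV]{GV} T.~Graber, R.~Vakil, \emph{Relative virtual localization and vanishing of tautological classes on moduli spaces of curves}, Duke Math. J. 130 (2005).

\bibitem[GKT]{GKT} M.~Gross, T.~L.~Kelly, R.~J.~Tessler, \emph{Open enumerative geometries for Landau--Ginzburg models}, arXiv:2602.12707.

\bibitem[KL]{KL} S.~Katz, C.-C.~M.~Liu, \emph{Enumerative geometry of stable maps with Lagrangian boundary conditions and multiple covers of the disc}, Adv. Theor. Math. Phys. 5 (2001).

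\bibitem[Koi]{Koi} K.~Koike, \emph{On the decomposition of tensor products of the representations of the classical groups: by means of the universal characters}, Adv. Math. 74 (1989).

\bibitem[Lev]{Lev} T.~L\'evy, \emph{Schur--Weyl duality and the heat kernel measure on the unitary group}, Adv. Math. 218 (2008).

\bibitem[Li]{Li} J.~Li, \emph{A degeneration formula of GW-invariants}, J. Differential Geom. 60 (2002).

\bibitem[LS]{LS} J.~Li, Y.~S.~Song, \emph{Open string instantons and relative stable morphisms}, Adv. Theor. Math. Phys. 5 (2001).

\bibitem[LLZ]{LLZ} C.-C.~M.~Liu, K.~Liu, J.~Zhou, \emph{A formula of two-partition Hodge integrals}, J. Amer. Math. Soc. 20 (2007).

\bibitem[Mac]{Mac} I.~G.~Macdonald, \emph{Symmetric functions and Hall polynomials}, 2nd ed., Oxford University Press, 1995.

\bibitem[MN]{MN} A.~Marshakov, N.~Nekrasov, \emph{Extended Seiberg--Witten theory and integrable hierarchy}, J. High Energy Phys. 01 (2007), 104.

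\bibitem[OP1]{OP1} A.~Okounkov, R.~Pandharipande, \emph{Gromov--Witten theory, Hurwitz theory, and completed cycles}, Ann. of Math. 163 (2006).

\bibitem[OP2]{OP2} A.~Okounkov, R.~Pandharipande, \emph{The equivariant Gromov--Witten theory of $\mathbf P^1$}, Ann. of Math. 163 (2006).

\bibitem[OP3]{OP3} A.~Okounkov, R.~Pandharipande, \emph{Virasoro constraints for target curves}, Invent. Math. 163 (2006).

\bibitem[PST]{PST} R.~Pandharipande, J.~P.~Solomon, R.~J.~Tessler, \emph{Intersection theory on moduli of disks, open KdV and Virasoro}, Geom. Topol. 28 (2024).

\bibitem[ST]{ST} J.~P.~Solomon, S.~B.~Tukachinsky, \emph{Relative quantum cohomology}, J. Eur. Math. Soc. 26 (2024).

\bibitem[TZ]{TZ} R.~J.~Tessler, Y.~Zhao, \emph{Genus-one open $r$-spin theory and the Gelfand--Dikii wave function}, arXiv:2601.04114.

\bibitem[Wang]{Wang} G.~Wang, \emph{The identification of the extended refined open partition function and the Kontsevich--Penner matrix model}, arXiv:2511.16919.

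\bibitem[YZ]{YZ} J.~Yu, Z.~Zong, \emph{All genus open mirror symmetry for the projective line}, preprint (2025).

\end{thebibliography}

\end{document}
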